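\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Z{\mathbb Z}
\newcommand\loc{\mathrm{loc}}
\newcommand\view{\mathrm{view}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\win{\mathrm{win}}
\newcommand\last{\mathrm{last}}
\newcommand\join{\mathsf{join}}
\newcommand\test{\mathsf{test}}
\newcommand\Ent{\mathsf H}
\newcommand\xra{\xrightarrow}

\title{A Quadratic Zielonka-type Construction and Lower Bounds\\ for Connectedly Communicating Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

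\begin{document}
\maketitle

\begin{abstract}
Zielonka's theorem turns a deterministic finite automaton (DFA) for a trace-closed language into a deterministic asynchronous automaton (AA). For connectedly communicating processes, where two processes that lose contact for too long never communicate again, B\'erard, Monmege, Srivathsan and Sur recently gave a dedicated construction. Their bound has degree $s+1$ in the number $n$ of states of the DFA, where $s$ is the number of times the processes can separate. We remove the dependence on $s$: over an alphabet $\Sigma$, our AA has $O(n^2D|\Sigma|^{5D-2})$ local states, where $D$ is the communication delay. We also prove lower bounds for arbitrary deterministic AAs. A factor $|\Sigma|^{\Omega(D)}$ is necessary, so the number of bits stored by each process is optimal up to a constant factor. The same examples show that the delay must be measured along whole paths: the earlier bound, which measures it inside strongly connected components, does not hold as stated. Finally, the exponent of $n$ cannot be lowered below $3/2$, which is its exact value for two processes.
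\end{abstract}

\section{Introduction}

An asynchronous automaton (AA) is a family of finite-state processes that exchange information only when they perform a common action. Madhusudan, Thiagarajan and Yang~\cite{MTY} call such a system \emph{connectedly communicating} when a process that has run for long enough without hearing from another one will never hear from it again, directly or indirectly. During an execution, the processes thus break up into smaller and smaller groups, and the members of each group stay in regular contact.

By Zielonka's theorem~\cite{Zie}, every deterministic finite automaton (DFA) in which independent letters commute is equivalent to a deterministic AA. After several improvements~\cite{CMZ,MS,GM}, the best general bound is $O(4^{k^4}n^{k^2})$ local states for $n$ states and $k$ processes, due to Genest, Gimbert, Muscholl and Walukiewicz~\cite{GGMW}. They also prove a lower bound exponential in $k$, for the restricted class of locally rejecting AAs.

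Smaller automata exist under additional hypotheses. If communication follows a tree, $O(n^2)$ local states suffice~\cite{KM}, and this extends to tree-like architectures~\cite{HLP,LMP}. If the DFA is \emph{$d$-fair}, meaning that every path of length $d$ involves all processes, then B\'erard, Monmege, Srivathsan and Sur~\cite{Fair} obtain $O(nd|\Sigma|^{3d-3})$ local states over an alphabet $\Sigma$, together with a lower bound exponential in $d$.

The closest work to ours is the extension of this last result to connectedly communicating DFAs by the same authors~\cite{CCP}. A process cuts its view into phases, opens a new phase when its group shrinks, and stores a state of the DFA and some letters for every phase. Their main theorem states the bound
\begin{equation}\label{eq:old}
O\big((n\,d\,|\Sigma|^{3d-3})^{s+1}\big).
\end{equation}
Here the \emph{separation depth} $s$ is the largest number of times that the groups are refined along a path, and $d$ measures the fairness of each group inside each strongly connected component (SCC).

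Our aim is to eliminate $s$. We work with the \emph{delay} $D$, which bounds how many actions a group can perform without one of its members. This is the same quantity as $d$, but measured along arbitrary paths. The change is forced: we exhibit DFAs with $d=1$ and $s=0$ that require $2^{\Omega(n^{1/3})}$ local states, whereas \eqref{eq:old} would give $O(n)$. Our main result (Theorem~\ref{thm:main}) is an AA with
\[
O\big(n^2\,D\,|\Sigma|^{5D-2}\big)
\]
local states, whatever the separation depth and the number of processes. Compared with \eqref{eq:old} read with $D$ in place of $d$, the degree in $n$ goes from $s+1$ to $2$, and the exponent of $|\Sigma|$ from $(3D-3)(s+1)$ to $5D-2$. The idea is to number the processes and let each of them remember only one separation, the one that cuts it off from all smaller processes. We take from~\cite{Fair} the use of suffixes of Foata normal forms aligned by a modulo counter. Keeping two DFA states per process follows~\cite{KM}, although no tree is given in our setting.

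We then ask how much further one can go. We show that $|\Sigma|^{\Omega(D)}$ local states are necessary (Theorem~\ref{thm:exp}). Hence the optimal memory is $\Theta(\log n+D\log|\Sigma|)$ bits per process, as soon as $n$ and $|\Sigma|$ are not too small (Corollary~\ref{cor:opt}). To our knowledge, this is the first superpolynomial lower bound for Zielonka's theorem that puts no restriction on the deterministic AA. We also show that a bound linear in $n$ is impossible, even for $D=1$ and a fixed alphabet: for two processes the optimal exponent is $3/2$ (Theorem~\ref{thm:two}). For more processes we only know that it lies between $3/2$ and $2$.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:delay} introduces the delay. The construction is in Section~\ref{sec:construction} and the lower bounds are in Section~\ref{sec:lower}. Three routine verifications are carried out in the appendices.

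\section{Preliminaries}\label{sec:prelim}

A \emph{distributed alphabet} $(\Sigma,\loc)$ assigns to each letter $a$ a non-empty subset $\loc(a)$ of the set of processes $P=\{1,\dots,k\}$. We say that $a$ \emph{involves} these processes, and extend $\loc$ to words by union. Two letters are \emph{independent} if no process is involved in both. We assume $|\Sigma|\ge2$. Logarithms are in base $2$.

\subparagraph*{Traces}
Two words are \emph{equivalent} if one is obtained from the other by swapping adjacent independent letters. An equivalence class is a \emph{trace}, and its members are its \emph{linearisations}. We see a trace as a set of \emph{events}, the occurrences of letters, with $e\le f$ if $e=f$ or $e$ precedes $f$ in every linearisation. We then say that $f$ is \emph{above} $e$. An \emph{$x$-event} is an event whose letter involves the process $x$. The $x$-events are totally ordered, so each of them but the first has an \emph{$x$-predecessor}.

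\subparagraph*{Views}
An \emph{ideal} is a downward closed set of events. If $I\subseteq J$ are ideals, then the trace $J$ is the concatenation of the traces $I$ and $J\setminus I$. The \emph{view} $\view_p(J)$ is the least ideal containing all $p$-events of $J$. It is empty, or its greatest element is a $p$-event.

\subparagraph*{Foata normal form}
The \emph{height} $\hgt(e)$ of an event is the number of events in a longest chain ending in $e$. It is the same in every ideal containing $e$. The height $\hgt(J)$ of an ideal is the largest height of its events, with $\hgt(\emptyset)=0$. The letters at heights $1,2,\dots,\hgt(J)$ form non-empty sets called \emph{steps}, whose sequence is the Foata normal form of $J$~\cite{CF}. An event is determined by its height and its letter. Fix a total order on $\Sigma$. The \emph{Foata order} sorts events by height, and then by letter. Its restriction to any ideal is a linearisation of that ideal.

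\subparagraph*{Specifications and asynchronous automata}
Every DFA $\A=(Q,\Sigma,q_0,\delta,Q_f)$ in this paper has a partial transition function, is trim, and has the \emph{diamond property}: for independent letters $a,b$, if $\delta(q,ab)$ is defined then $\delta(q,ba)=\delta(q,ab)$. So $\delta(q,t)$ makes sense for a trace $t$. We write $\sigma(t)=\delta(q_0,t)$ and call $t$ \emph{readable} if this state is defined. Ideals of readable traces are readable. The minimal trim DFA of a trace-closed regular language has the diamond property. The next lemma underlies the $\mathrm{diam}$ function of Cori, M\'etivier and Zielonka.

\begin{lemma}[\cite{CMZ}]\label{lem:diam}
Let $u,u',v$ be traces such that $\loc(v)$ is disjoint from $\loc(u)\cup\loc(u')$. If $\delta(q,u)=\delta(q,u')$, then $\delta(q,vu)$ and $\delta(q,vu')$ are equal or both undefined.
\end{lemma}
\begin{proof}
Both are $\delta(\delta(q,u),v)$.
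\end{proof}

An \emph{asynchronous automaton} $\B$ consists of finite sets $(Q_p)_{p\in P}$ of local states, an initial state and a set of accepting states in $\prod_{p\in P}Q_p$, and a function $\delta_a$ from $\prod_{p\in\loc(a)}Q_p$ to itself for each letter $a$. Reading $a$ applies $\delta_a$ and leaves the other processes unchanged. The local state of $p$ after a trace $t$ depends only on $\view_p(t)$. The \emph{size} of $\B$ is $\max_p|Q_p|$. Allowing partial functions $\delta_a$ would save at most one state per process.

\section{Connectedly communicating processes and their delay}\label{sec:delay}

Processes $p$ and $p'$ are \emph{separated} in a word if it is equivalent to some $uu'$ with $\loc(u)\cap\loc(u')=\emptyset$, $p'\notin\loc(u)$ and $p\notin\loc(u')$. Following~\cite{MTY,CCP}, a DFA is \emph{connectedly communicating} if there is an integer $\kappa$ with the following property: whenever $uvw$ is accepted, at least $\kappa$ letters of $v$ involve $p$, and none involves $p'$, the processes $p$ and $p'$ are separated in $w$.

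\subparagraph*{Classes and parameters}
For a state $q$, link two processes if both are involved in the letter of some transition reachable from $q$. The connected component of $p$ in this graph is its \emph{class} $[p]_q$. These are the classes of the potential communication relation of~\cite{CCP}. They can only shrink along a path, so they are constant on each SCC. For a readable ideal $J$ we abbreviate $[p]_{\sigma(J)}$ to $[p]_J$.

The two parameters of \eqref{eq:old} are defined as follows. The \emph{separation depth} $s$ is the largest number of transitions of a path at which the partition into classes changes. The \emph{maximum fairness parameter} $d$ is the least integer such that, for every SCC $\Gamma$ and every class $X$ of $\Gamma$, each path inside $\Gamma$ of length at least $d$ whose letters all involve a process of $X$ involves every process of $X$. Transitions between SCCs play no role in $d$. The next definition takes them into account.

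\begin{definition}\label{def:delay}
A transition $q\xra{a}q'$ \emph{concerns} a process $p$ if $\loc(a)\subseteq[p]_q$. The \emph{delay} of $\A$ is the least $D$ such that, for every process $p$, every path that does not involve $p$ has at most $D-1$ transitions that concern $p$.
\end{definition}

The following lemma, proved in Appendix~\ref{app:delay}, shows that we cover the same specifications as~\cite{CCP}.

\begin{lemma}\label{lem:delay}
A DFA with $n$ states is connectedly communicating if and only if its delay $D$ is finite. In that case $D\le n$ and $d\le D\le cd$, where $c$ is the largest number of SCCs visited by a path.
\end{lemma}

\begin{example}\label{ex:run}
Let $P=\{1,2,3\}$, and name each letter by the processes it involves. Take the DFA with transitions $q_0\xra{12}q_1\xra{23}q_2$, a loop labelled $1$ on $q_1$, and loops labelled $1$, $2$ and $3$ on the accepting state $q_2$. There is one class at $q_0$, the classes at $q_1$ are $\{1\}$ and $\{2,3\}$, and those at $q_2$ are singletons. So $s=2$. The first transition concerns process $3$ without involving it, and this happens nowhere else, so $D=2$.
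\end{example}

\subparagraph*{Recent events}
The delay is used only through the next two lemmas, which adapt estimates of~\cite{Fair} for fair traces. They assume that one view is readable, and make no assumption on the whole trace. This matters because an AA must also reject traces that are unreadable although all their views are readable.

\begin{lemma}\label{lem:lag}
Let $V$ be a readable view of a process $p$, and let $I\subseteq J\subseteq V$ be ideals.
\begin{enumerate}
\item[\textup{(a)}] We have $\loc(V\setminus I)\subseteq[p]_I$.
\item[\textup{(b)}] If $x\in[p]_J$ and $J\setminus I$ has no $x$-event, then $|J\setminus I|\le D-1$. In particular, $|J\setminus\view_x(J)|\le D-1$ for all $x\in[p]_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An event of $V\setminus I$ is joined to the greatest event of $V$, which is a $p$-event, by an increasing chain in which consecutive events share a process. The chain lies in $V\setminus I$, so all its letters label transitions reachable from $\sigma(I)$.

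(b) Read a linearisation of $J\setminus I$ from $\sigma(I)$. Each transition starts in a state $\sigma(H)$ with $I\subseteq H\subseteq J$, and by (a) it involves only processes of $[p]_H$. Since $x\in[p]_J\subseteq[p]_H$, it concerns $x$. The path does not involve $x$, so it has at most $D-1$ transitions.
\end{proof}

\begin{lemma}\label{lem:window}
Let $V$ be a readable view of $p$. Fix an ideal $J\subseteq V$, a linearisation of $J$, and an $x$-event $e\in J$.
\begin{enumerate}
\item[\textup{(a)}] At most $D-1$ events of $J$ come after $e$ in the linearisation without being above $e$.
\item[\textup{(b)}] Suppose that $e\notin I$ for some ideal $I$ with $|J\setminus I|\le m$. Then $e$ and its $x$-predecessor, if there is one, are among the last $m+D$ events of the linearisation.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J'$ be the ideal of events of $J$ that are not above $e$. Let $H\subseteq J'$ be the prefix of the linearisation ending with the $x$-predecessor of $e$, or $H=\emptyset$ if there is none. Since $e\in V\setminus J'$, Lemma~\ref{lem:lag}(a) gives $x\in[p]_{J'}$. There is no $x$-event in $J'\setminus H$, so $|J'\setminus H|\le D-1$ by Lemma~\ref{lem:lag}(b). This proves (a). For (b), we have $J\setminus J'\subseteq J\setminus I$, so $|J\setminus H|\le m+D-1$.
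\end{proof}

\section{A quadratic construction for connectedly communicating specifications}\label{sec:construction}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\A$ be a connectedly communicating DFA over $(\Sigma,\loc)$ with $n$ states and delay $D$. There is an AA $\B$ over $(\Sigma,\loc)$ that recognises the same language and has size at most
\[
16\,n^2D\,|\Sigma|^{5D-2}.
\]
Its transitions and its acceptance condition can be evaluated in time polynomial in $n$, $|\Sigma|$ and $|P|$.
\end{theorem}

In terms of the parameter $d$, Lemma~\ref{lem:delay} turns this into $O(n^2cd\,|\Sigma|^{5cd-2})$.

\subparagraph*{Overview}
For a trace $t$, write $V_p=\view_p(t)$ and $U_p=V_1\cup\dots\cup V_p$. Thus $U_0=\emptyset$ and $U_k=t$. We make process $p$ responsible for $V_p\setminus U_{p-1}$, the part of its view that no smaller process has seen. As long as a smaller process belongs to the class of $p$, this part is short, and $p$ keeps it in a \emph{log} of recent letters. Once $p$ knows that its whole class is aware of being cut off from the smaller processes, it stops updating the log. Whatever $p$ learns afterwards is independent of what the smaller processes still do. By Lemma~\ref{lem:diam}, it is therefore summarised by two states of $\A$: the one at the end of the log, and $\sigma(V_p)$. The latter is maintained by a second component, the \emph{tracker}.

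The difficulty lies in the acceptance condition. We must decide which letters of the log of $p$ were seen by a smaller process, which may have forgotten them long ago. We do this by dismantling the trace from its end, keeping track of the last letter of each process.

\subparagraph*{States of $\B$}
The \emph{window} $\win(J)$ of an ideal consists of its last $2D-1$ events in the Foata order, or of all its events if there are fewer. It is stored as a sequence of sets of letters, one per height. These heights are consecutive and end with $\hgt(J)$. If $V_p$ is readable, the \emph{tracker} of $p$ is
\[
\big(\sigma(V_p),\ \hgt(V_p)\bmod(2D-1),\ \win(V_p)\big).
\]

The \emph{history} of $p$ is the linearisation of $V_p$ obtained as follows: at each $p$-event, append in Foata order the events that have just entered the view of $p$. Prefixes of the history are ideals.

\begin{definition}\label{def:seal}
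Let $V_p$ be readable. A prefix $J$ of the history of $p$ is \emph{sealed} if, for every $x\in[p]_J$, the class $[x]_{\view_x(J)}$ contains no process smaller than $p$. Let $J_p$ be the shortest sealed prefix, or the whole history if no prefix is sealed. The \emph{log} of $p$ is the pair $(q,u)$, where $u$ consists of the last $3D-1$ letters of $J_p$ (all of them if there are fewer) and $q$ is the state of $\A$ reached on the part of $J_p$ before $u$.
\end{definition}

The automaton maintains the following invariant.
\begin{quote}
After a trace $t$, the local state of $p$ consists of its tracker and its log if $V_p$ is readable, and is a special state $\bot$ otherwise.
\end{quote}
The case of the empty trace defines the initial state. Transitions and acceptance are irrelevant on tuples of local states that no trace produces. The next lemma gives the two properties for which $J_p$ was chosen.

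\begin{lemma}\label{lem:seal}
Suppose that all the views $V_1,\dots,V_k$ are readable, and let $p\in P$.
\begin{enumerate}
\item[\textup{(a)}] We have $|J_p\setminus U_{p-1}|\le 2D-1$.
\item[\textup{(b)}] If $J_p$ is sealed and $X=[p]_{J_p}$, then $\loc(V_p\setminus J_p)\subseteq X$ and $\loc(U_{p-1}\setminus J_p)\cap X=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $J_p\neq\emptyset$. Let $J$ be $J_p$ without its last letter. As $J$ is not sealed, there are $x\in[p]_J$ and $y<p$ with $y\in[x]_I$, where $I=\view_x(J)$. From $x\in[p]_J\subseteq[p]_I$ we get $y\in[p]_I$. By Lemma~\ref{lem:lag}(b), each of $J\setminus I$ and $I\setminus\view_y(I)$ has at most $D-1$ events. Since $\view_y(I)\subseteq V_y\subseteq U_{p-1}$, at most $1+2(D-1)$ events of $J_p$ lie outside $U_{p-1}$.

(b) The first claim is Lemma~\ref{lem:lag}(a). Suppose that some $V_y$ with $y<p$ contains an $x$-event $e\notin J_p$ with $x\in X$. All $x$-events of $J_p$ are below $e$, so $I=\view_x(J_p)$ is contained in $V_y$, and $e\in V_y\setminus I$. Lemma~\ref{lem:lag}(a), applied to $V_y$, gives $x\in[y]_I$. So $y\in[x]_I$, and $J_p$ is not sealed.
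\end{proof}

\subparagraph*{Transitions of $\B$}
We first show that processes which consider each other to be in the same class can combine their trackers.

\begin{lemma}\label{lem:merge}
Let $Y\subseteq P$ be such that $V_p$ is readable and $Y\subseteq[p]_{V_p}$ for all $p\in Y$. Let $V=\bigcup_{p\in Y}V_p$. From the trackers of the processes of $Y$ one can compute $\hgt(V)\bmod(2D-1)$, the window $\win(V)$, and for each $p\in Y$ the word that lists $V\setminus V_p$ in Foata order.
\end{lemma}
\begin{proof}
Let $p,r\in Y$. There is no $p$-event in $V_r\setminus V_p$, so Lemma~\ref{lem:lag}(b), applied to $V_r$, gives
\begin{equation}\label{eq:diff}
|V_r\setminus V_p|\le D-1 .
\end{equation}
Hence $\hgt(V_r)\le\hgt(V_p)+D-1$, and symmetrically. So the difference $\hgt(V_r)-\hgt(V_p)$ is determined by its residue modulo $2D-1$. We thus know the residue of $\hgt(V)$ and the relative heights of all events in the windows. As an event is determined by its height and letter, we obtain the set $W=\bigcup_{r\in Y}\win(V_r)$, its Foata order, and its subsets $\win(V_r)$. An event of $\win(V)$ belongs to the window of every $V_r$ that contains it, so $\win(V)$ consists of the last $2D-1$ events of $W$.

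By \eqref{eq:diff} and Lemma~\ref{lem:window}(b) with $m=D-1$, we have $V_r\setminus V_p\subseteq\win(V_r)$. So $V\setminus V_p\subseteq W$, and it remains to decide which events $e\in W\setminus\win(V_p)$ lie in $V_p$. If $e\in V_p$, then $2D-1$ events of $\win(V_p)$ come after $e$ in the Foata order. Suppose instead that $e\in V_r\setminus V_p$. No event of $V_p$ is above $e$, so at most $D-1$ events of $V_p\cap V_r$ come after $e$, by Lemma~\ref{lem:window}(a) applied to $V_r$. Also $|V_p\setminus V_r|\le D-1$. So at most $2D-2$ events of $\win(V_p)$ come after $e$, which distinguishes the two cases.
\end{proof}

\begin{lemma}\label{lem:test}
Let $V_p$ be readable, let $J$ be a prefix of the history of $p$, let $u$ consist of its last $3D-1$ letters (all of them if there are fewer), and let $q$ be the state reached before $u$. From $(q,u)$ one can decide whether $J$ is sealed.
\end{lemma}
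\begin{proof}
We know $\sigma(J)=\delta(q,u)$, and hence $[p]_J$. Let $x\in[p]_J$. By Lemmas~\ref{lem:lag}(b) and~\ref{lem:window}(b), all events of $J\setminus\view_x(J)$ lie in $u$. So $\view_x(J)$ consists of the part of $J$ before $u$, followed by $\view_x(u)$. Thus $\sigma(\view_x(J))=\delta(q,\view_x(u))$, which gives $[x]_{\view_x(J)}$.
\end{proof}

Now let a letter $a$ be read after $t$. Put $Y=\loc(a)$ and $V=\bigcup_{p\in Y}V_p$. The new view of every process of $Y$ is $Va$. The function $\delta_a$ acts as follows.
\begin{enumerate}
\item If some $p\in Y$ is in state $\bot$, or has $Y\not\subseteq[p]_{V_p}$, then $Va$ is unreadable (in the second case by Lemma~\ref{lem:lag}(a)). All processes of $Y$ move to $\bot$.
\item Otherwise Lemma~\ref{lem:merge} gives, for each $p\in Y$, the word $v_p$ that lists $V\setminus V_p$. We compute $\sigma(Va)=\delta(\sigma(V_p),v_pa)$. If it is undefined, all processes of $Y$ move to $\bot$.
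\item Otherwise we update the trackers. The new event has height $\hgt(V)+1$, so $\win(Va)$ is obtained by appending the step $\{a\}$ to $\win(V)$ and keeping the last $2D-1$ events.
\item The history of $p\in Y$ is extended by $v_pa$. Process $p$ goes through these letters one by one, and stops as soon as its log $(q,u)$ describes a sealed prefix (Lemma~\ref{lem:test}), which may be at once. Each letter is appended to $u$. If $u$ then has $3D$ letters, its first letter $b$ is deleted and $q$ becomes $\delta(q,b)$.
\end{enumerate}
These steps preserve the invariant.

\subparagraph*{Determining the accepting states of $\B$}
A global state containing $\bot$ is rejecting, since the trace is then unreadable. For the other states we use the following proposition, and accept if $\sigma(t)\in Q_f$.

\begin{proposition}\label{prop:decode}
Suppose that all views of $t$ are readable. From the trackers and the logs one can decide whether $t$ is readable and, if so, compute $\sigma(t)$.
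\end{proposition}
\begin{proof}
Let $E_p=J_p\setminus U_{p-1}$ and $U'_p=U_{p-1}\cup J_p$, so that $U_{p-1}\subseteq U'_p\subseteq U_p$. Lemma~\ref{lem:seal}(a) and Lemma~\ref{lem:window}(b) with $m=2D-1$ show that
\begin{equation}\label{eq:inlog}
\text{the log of $p$ contains every $x$-event of $E_p$, and its $x$-predecessor if any.}
\end{equation}
For an ideal $C$, let $\last_x(C)$ be the letter of the last $x$-event of $C$, or a blank if there is none, and let $\last(C)=(\last_x(C))_{x\in P}$. A letter $a$ labels a maximal event of $C$ if and only if $\last_x(C)=a$ for all $x\in\loc(a)$.

\emph{Backward pass.} The windows give $\last(U_k)$. For $p=k,\dots,1$, we show how to obtain from $\last(U_p)$ both $\last(U_{p-1})$ and the positions of $E_p$ in the log of $p$.

We first compute $\last(U'_p)$. If $J_p$ is not sealed, then $U'_p=U_p$. Otherwise let $X=[p]_{J_p}$. By Lemma~\ref{lem:seal}(b),
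\[
\last_x(U'_p)=\begin{cases}\last_x(U_p)&\text{if }x\notin X,\\ \last_x(J_p)&\text{if }x\in X.\end{cases}
\]
For $x\in X$, the last $x$-event of $J_p$, if there is one, is among the last $D$ letters of $J_p$ by Lemma~\ref{lem:lag}(b). So $\last_x(J_p)$ can be read in the log.

Next we remove the events of $E_p$ one at a time. Starting from $C=U'_p$, we maintain an ideal $C$ with $U_{p-1}\subseteq C\subseteq U'_p$, of which we know $\last(C)$ and the positions of $U'_p\setminus C$ in the log. A maximal event of $C$ that lies in $U_{p-1}$ is the greatest event of some $V_y$ with $y<p$, so it involves a process smaller than $p$. An event outside $U_{p-1}$ involves no such process. Hence the maximal events of $C$ that lie in $E_p$ correspond exactly to the letters $a$ such that
\[
\min\loc(a)\ge p\qquad\text{and}\qquad\last_x(C)=a\ \text{ for all }x\in\loc(a).
\]
If there is no such letter, then $C=U_{p-1}$ and we are done. Otherwise choose one, and let $e$ be the corresponding event. It is the last event of $C$ labelled $a$. By \eqref{eq:inlog} it is therefore the last occurrence of $a$ in the log that has not yet been removed. We remove it from $C$. For $x\in\loc(a)$, the new value of $\last_x$ is the letter of the $x$-predecessor of $e$. By \eqref{eq:inlog}, this is the nearest earlier letter of the log that involves $x$, and a blank if the log has none. The other entries do not change.

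\emph{Forward pass.} We now have a linearisation of every $E_p$. Starting from $\sigma(U_0)=q_0$, we compute $\sigma(U_p)$ for $p=1,\dots,k$. If one of the states below is undefined, then an ideal of $t$ is unreadable, and so is $t$. First, $\sigma(U'_p)=\delta(\sigma(U_{p-1}),E_p)$. If $J_p$ is not sealed, this is $\sigma(U_p)$. Otherwise let $X=[p]_{J_p}$, $B=V_p\setminus J_p$ and $G=U_{p-1}\setminus J_p$. By Lemma~\ref{lem:seal}(b), we have $\loc(B)\subseteq X$ and $\loc(G)\cap X=\emptyset$, so that $U'_p=J_pG$ and $U_p=J_pGB$. The log gives $\sigma(J_p)$ and the tracker gives $\sigma(V_p)$. By a search in $\A$ we find a word $w$ with $\loc(w)\subseteq X$ that leads from $\sigma(J_p)$ to $\sigma(V_p)$. One exists, since any linearisation of $B$ will do. Lemma~\ref{lem:diam} gives
\[
\sigma(U_p)=\delta(\sigma(J_p),GB)=\delta(\sigma(J_p),Gw)=\delta(\sigma(U'_p),w),
\]
where all terms are defined or none is.
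\end{proof}

\begin{example}
In Example~\ref{ex:run}, let $t$ consist of $12\;23$ followed by any positive numbers of letters $1$, $2$ and $3$. We have $J_1=\emptyset$. For process $2$, the prefix $12$ is not sealed: its class is $\{2,3\}$, but process $3$ does not know this yet. We get $J_2=J_3=12\;23$. The backward pass starts from the vector $(1,2,3)$. For $p=3$, the vector becomes $(1,2,23)$ and nothing can be removed, so $E_3=\emptyset$. For $p=2$, it becomes $(1,23,23)$. The letter $23$ is removed, which leaves $(1,12,\text{blank})$. The event $23$, although stored in two logs, is thus counted once.
\end{example}

\subparagraph*{Counting the states}
Only the first step of a window can be incomplete, and the other steps are the Foata normal form of the word they spell. So there are at most $\sum_{i\ge1}\binom{|\Sigma|}{i}|\Sigma|^{m-i}\le2|\Sigma|^m$ windows with $m\ge 1$ events, and at most $4n(2D-1)|\Sigma|^{2D-1}$ trackers. There are at most $2n|\Sigma|^{3D-1}$ logs. With $\bot$, this gives at most $16n^2D|\Sigma|^{5D-2}$ local states. Since $D\le n$, all the computations above take polynomial time. This completes the proof of Theorem~\ref{thm:main}.

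When no separation occurs, the logs are not needed. This also improves the exponent $3d-3$ of~\cite{Fair} for every $d\ge3$.

\begin{corollary}\label{cor:fair}
If $\A$ has delay $D$ and separation depth $0$, or if $\A$ is $D$-fair, then it is equivalent to an AA of size $O(nD|\Sigma|^{2D-1})$.
\end{corollary}
\begin{proof}
We keep only the trackers. If $s=0$, all states have the same classes. A trace $t$ with readable views is then the product of the pairwise independent traces $t_X=\bigcup_{p\in X}V_p$, where $X$ ranges over the classes. Lemma~\ref{lem:merge} with $Y=X$ gives $\sigma(t_X)$, or shows that it is undefined. By Lemma~\ref{lem:diam}, we obtain $\sigma(t)$ by replacing each $t_X$ with any word that involves only processes of $X$ and leads from $q_0$ to $\sigma(t_X)$. If $\A$ is $D$-fair, declare $P$ to be the only class at every state. Lemma~\ref{lem:lag} then holds trivially, Lemmas~\ref{lem:window} and~\ref{lem:merge} follow from it, and the same argument applies.
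\end{proof}

\section{Lower bounds}\label{sec:lower}

The acceptance condition of an AA sees all processes at once. A process therefore need not know anything about the state of the DFA, and may leave work undone until the end. Both proofs in this section get around this in the same way. We give one process a series of local tests on a value. If it is too uncertain about the value, it has to remember the tests, which is expensive. So it must know a short list of candidates.

\subparagraph*{Dependence on the delay}

\begin{theorem}\label{thm:exp}
For all $\ell\ge1$ and $M\ge2$ there is a DFA $\A_{\ell,M}$ with $4\ell+4$ processes, $(4\ell+3)M+2$ letters and at most $2(\ell+2)^2M+1$ states such that:
\begin{enumerate}
\item[\textup{(a)}] $\A_{\ell,M}$ is $(3\ell+4)$-fair, and has parameters $D\le3\ell+4$, $d=1$ and $s=0$;
\item[\textup{(b)}] every AA that recognises its language has size at least $(M/\ell)^{\ell/3}$.
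\end{enumerate}
\end{theorem}

The DFA adds up the weights along two paths that share an initial segment, and the distribution hides from both paths the point where they branch. Paths in a layered graph also underlie the lower bound of~\cite{GGMW}. The last part of our proof is an entropy version of the lower bound for distance labels in weighted binary trees~\cite{GPPR}.

Take the graph with a root $(0,0)$ and vertices $(i,0),(i,1)$ in each layer $i=1,\dots,\ell+1$, with an edge from every vertex to every vertex of the next layer. Attach to $(\ell+1,0)$ and $(\ell+1,1)$ outgoing half-edges $o_0$ and $o_1$ respectively. The processes are the $4\ell+2$ edges and the two half-edges. The letters are:
\begin{itemize}
\item a \emph{move} $(u,v,c)$ for each edge $(u,v)$ and each weight $c\in\Z_M$, involving the edge $(u,v)$ and the edges or half-edge that leave $v$;
\item a letter $\join$ involving $o_0$ and $o_1$;
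\item letters $\test_c$ for $c\in\Z_M$, involving only $o_0$;
\item a letter $\#$ involving all processes.
\end{itemize}
The states are the pairs $(S,z)$, where $S$ is a set of at most two vertices and $z\in\Z_M$, the pairs $\langle z,i\rangle$ with $z\in\Z_M$ and $0\le i\le\ell$, and one accepting state $q_f$. The initial state is $(\emptyset,0)$. The transitions are
\begin{align*}
(S,z)&\xra{(u,v,c)}\big((S\setminus\{u\})\cup\{v\},\,z+c\big)&&\text{if $v\notin S$ and the new set has size at most $2$},\\
(S,z)&\xra{\join}\langle z,0\rangle&&\text{if }S=\{(\ell+1,0),(\ell+1,1)\},\\
\langle z,i\rangle&\xra{\test_c}\langle z,i+1\rangle&&\text{if $i<\ell$ and $c\ne z$},
\end{align*}
together with $\langle z,\ell\rangle\xra{\#}q_f$ and $q_f\xra{\#}q_f$. Note that a move does not require $u\in S$. Let $\A_{\ell,M}$ be the trim part of this automaton. The diamond property, the number of states and part (a) are checked in Appendix~\ref{app:lower}.

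\begin{proof}[Proof of Theorem~\ref{thm:exp}(b)]
Consider an equivalent AA of size $N$.

\emph{Short lists.} For a local state $\gamma$ of $o_0$, let $Z_\gamma$ be the set of $z\in\Z_M$ such that some word leads the DFA to $\langle z,0\rangle$ and $o_0$ to $\gamma$. For an $\ell$-element set $T\subseteq Z_\gamma$, let $\test_T$ list the letters $\test_c$ with $c\in T$. Given two such sets $T\ne T'$, pick $z\in T\setminus T'$ and a word $w$ witnessing $z\in Z_\gamma$. Then $w\,\test_T\,\#$ is rejected and $w\,\test_{T'}\,\#$ is accepted. Tests involve only $o_0$, so $\test_T$ and $\test_{T'}$ lead from $\gamma$ to different local states. Hence $\binom{|Z_\gamma|}{\ell}\le N$. As $\binom m\ell\ge(m/\ell)^\ell$ for $m\ge\ell$, we get
\begin{equation}\label{eq:list}
|Z_\gamma|\le\ell N^{1/\ell}.
\end{equation}

\emph{Two paths.} Let $x\in\{0,1\}^{\ell+1}$ and $y\in\Z_M^\ell$, and put $x_0=0$ and $y_0=y_{\ell+1}=0$. Let $\pi(x,y)$ be the word of $\ell+1$ moves whose $i$-th letter goes from $(i-1,x_{i-1})$ to $(i,x_i)$ with weight $y_i-y_{i-1}$. Let $\alpha(x,y)$ be the local state of $o_{x_{\ell+1}}$ after $\pi(x,y)$.

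Fix $1\le j\le\ell$. Let $x^j$ be $x$ with the bits $j+1,\dots,\ell+1$ flipped, and let $y'\in\Z_M^\ell$ agree with $y$ on the first $j$ coordinates. Then $\pi(x,y)=w_0w_1$ and $\pi(x^j,y')=w_0w_2$, where $w_0$ consists of $j$ moves. Two moves $(u,v,c)$ and $(u',v',c')$ are dependent only if $v=v'$, $v=u'$ or $v'=u$. So $w_1$ and $w_2$ involve disjoint sets of processes. After $w_0w_1w_2$, the two half-edges are therefore in the states $\alpha(x,y)$ and $\alpha(x^j,y')$. For fixed $x$ and $j$, these two states determine the state $\gamma$ of $o_0$ after $w_0w_1w_2\,\join$. The total weights of $w_0$, $w_1$ and $w_2$ are $y_j$, $-y_j$ and $-y_j$, so this word leads the DFA to $\langle-y_j,0\rangle$. Thus $-y_j\in Z_\gamma$.

\emph{Entropy.} Choose $y$ and the last $\ell-j$ coordinates of $y'$ uniformly and independently. Write $A=\alpha(x,y)$ and $A'=\alpha(x^j,y')$, let $\Ent$ denote Shannon entropy, and put
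\[
\Delta_j(x)=\Ent(\alpha(x,y)\mid y_{<j})-\Ent(\alpha(x,y)\mid y_{\le j}).
\]
By \eqref{eq:list}, the pair $(A,A')$ leaves at most $\ell N^{1/\ell}$ possible values for $y_j$. Hence
\begin{align*}
\log M-\log(\ell N^{1/\ell})&\le\Ent(y_j\mid y_{<j})-\Ent(y_j\mid A,A',y_{<j})\\
&=\Ent(A,A'\mid y_{<j})-\Ent(A,A'\mid y_{\le j})\ \le\ \Delta_j(x)+\Delta_j(x^j).
\end{align*}
The last step uses subadditivity for the first term, and the independence of $A$ and $A'$ given $y_{\le j}$ for the second. For each $x$, the sum $\sum_j\Delta_j(x)$ telescopes and is at most $\log N$. The map $x\mapsto x^j$ is a bijection. Summing over $j$ and averaging over $x$ thus gives $\ell\log(M/\ell)-\log N\le2\log N$.
\end{proof}

With $M=8\ell$, the DFA has $n=O(\ell^3)$ states and $O(\ell^2)$ letters, and every equivalent AA has size at least $2^\ell$. Since $d=1$ and $s=0$, this contradicts \eqref{eq:old}. The reason is that one phase of the construction of~\cite{CCP} may run through many SCCs, so that $d$ does not bound the number of letters it keeps. With $\ell$ fixed and $M$ growing, the theorem shows that the degree in $n$ of any general construction for $k$ processes is $\Omega(k)$. It also shows that the memory used in Theorem~\ref{thm:main} has the right order of magnitude.

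\begin{corollary}\label{cor:opt}
Let $N(n,m,D)$ be the least integer such that every DFA with at most $n$ states, at most $m$ letters and delay at most $D$ has an equivalent AA of at most that size. For $D\ge7$, $m\ge D^3$ and $n\ge Dm$,
\[
\log N(n,m,D)=\Theta(\log n+D\log m).
\]
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. A single process counting modulo $n$ gives $N(n,m,D)\ge n$. Now take $\ell=\lfloor(D-4)/3\rfloor$ and $M=\lfloor(m-2)/(4\ell+3)\rfloor$. Then $\A_{\ell,M}$ has at most $m$ letters, at most $(\ell+2)m\le n$ states and delay at most $D$. We have $D/9\le\ell\le D/3$ and $M\ge m/(2D)$, so $M/\ell\ge m/D^2\ge m^{1/3}$. Theorem~\ref{thm:exp} gives $N(n,m,D)\ge m^{D/81}$.
\end{proof}

\subparagraph*{Dependence on the number of states}
In view of Corollary~\ref{cor:fair}, one may hope for a bound linear in $n$ when $D$ and $\Sigma$ are fixed. A single separation already rules this out.

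\begin{theorem}\label{thm:two}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Over a fixed alphabet with two processes and six letters, there are DFAs with $D=s=1$ and arbitrarily large numbers $n$ of states for which every equivalent AA satisfies $|Q_1|\,|Q_2|\ge n^{3-o(1)}$, and so has size at least $n^{3/2-o(1)}$.
\item[\textup{(b)}] Every DFA with $n$ states over two processes is equivalent to an AA of size at most $n\lceil\sqrt n\,\rceil+1$.
\end{enumerate}
\end{theorem}

In Theorem~\ref{thm:main}, the log of process $1$ never changes. On the DFAs of part (a), our construction thus has $O(n)$ reachable states for one process and $O(n^2)$ for the other, and meets the bound on the product.

Let $h\ge8$ be a power of $8$, let $\mathbb F$ be the field with $8h$ elements, and let $G$ be its multiplicative group. Fix a non-zero $\mathbb F_8$-linear form $\tau\colon\mathbb F\to\mathbb F_8$, and let $R=\{x\mid\tau(x)=1\}\subseteq G$. The sets $yR=\{x\mid\tau(x/y)=1\}$, for $y\in G$, are affine hyperplanes defined by distinct linear forms. Each has $h$ elements, and any two share at most $h/8$. Therefore
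\begin{equation}\label{eq:expand}
S\subseteq G\ \text{ and }\ |S|\ge8\quad\Longrightarrow\quad|SR|\ge8h-\tbinom82\tfrac h8>4h .
\end{equation}
Let $r=\lfloor h/\log|G|\rfloor$. Then $r=o(h)$ and $2^h/|G|\le|G|^r\le2^h$.

The alphabet consists of three copies of $\{0,1\}$: one shared, and one local to each process. We encode elements of $G$ and indices $j\le r$ by blocks of $\log(8h)$ bits, and subsets of $G$ by their characteristic vectors. A \emph{query} is a pair $(j,T)$ with $1\le j\le r$ and $T\subseteq G$. The words of the finite trace-closed language $K_h$ are formed as follows. First a vector $b\in G^r$ is written with shared letters. Then, with local letters and in any interleaving, process $1$ writes a vector $u\in R^r$ and process $2$ writes a vector $v\in R^r$. Exactly one of them follows its vector with a query $(j,T)$, and we require $b_ju_jv_j\in T$. The next lemma is proved in Appendix~\ref{app:lower}.

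\begin{lemma}\label{lem:Kh}
The minimal trim DFA of $K_h$ has at most $2^hh^{O(1)}$ states, and has $D=s=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(a) The number $n$ of states tends to infinity with $h$, because $K_h$ is finite and its words get longer. By Lemma~\ref{lem:Kh}, it suffices to show $|Q_1||Q_2|\ge2^{3h-o(h)}$ for every AA recognising $K_h$. We may assume $|Q_1|,|Q_2|\le2^{4h}$. Let $\alpha(b,u)$ and $\beta(b,v)$ be the local states of the two processes once they have written their vectors.

Fix $\gamma\in Q_1$ and an index $j$, and let $S=\{b_ju_j\mid\alpha(b,u)=\gamma\}$. We claim that the queries $(j,T)$ with $T\subseteq SR$ lead process $1$ from $\gamma$ to pairwise different states. Indeed, let $T,T'\subseteq SR$ and $x\in T\setminus T'$. There are $b,u,v$ with $\alpha(b,u)=\gamma$ and $b_ju_jv_j=x$. After these vectors, the query $(j,T)$ of process $1$ is accepted and $(j,T')$ is rejected, while process $2$ stays in the same state. This proves the claim. So $2^{|SR|}\le|Q_1|\le2^{4h}$, and \eqref{eq:expand} gives $|S|\le7$.

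Thus $\alpha(b,u)$ leaves at most $7^r$ possible values for the coordinatewise product $bu$. In the same way, $\beta(b,v)$ leaves at most $7^r$ values for $bv$. The pair of both states determines $buv$, since the query $(j,\{x\})$ is accepted from it exactly when $b_ju_jv_j=x$. Finally, $(bu,bv,buv)$ determines $(b,u,v)$. So each global state comes from at most $7^{2r}$ triples $(b,u,v)$, and
\[
|Q_1||Q_2|\ \ge\ \frac{|G|^rh^{2r}}{7^{2r}}\ \ge\ \frac{|G|^{3r}}{56^{2r}}\ =\ 2^{3h-o(h)}.
\]

(b) This is the construction of~\cite{KM}, with the common state shared out. Encode each state of the DFA by two digits in base $\lceil\sqrt n\,\rceil$. Process $i$ stores $\sigma(V_i)$ and the $i$-th digit of $\sigma(V_1\cap V_2)$, or $\bot$ if $V_i$ is unreadable. Local letters do not change $V_1\cap V_2$. The trace $V_i\setminus(V_1\cap V_2)$ involves only process $i$. By Lemma~\ref{lem:diam}, the two local states therefore determine $\sigma(V_1\cup V_2)$, which is all that shared letters and acceptance require.
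\end{proof}

The proof of (a) applies equally to $K_h\#^+$, where $\#$ is a new shared letter, by appending $\#$ after each query. The minimal DFA of this language has $d=1$ and $s=0$. So \eqref{eq:old} already fails for two processes and a fixed alphabet.

\section{Conclusion and perspectives}

Connectedly communicating specifications can be distributed with a number of local states that is quadratic in the size of the DFA and independent of the separation depth. Each process records one separation, and the acceptance condition assembles the records. In the range of Corollary~\ref{cor:opt}, the resulting $O(\log n+D\log|\Sigma|)$ bits per process are optimal up to a constant factor among all deterministic AAs.

We have not determined the best constants. The optimal exponent of $n$ is $3/2$ for two processes and lies in $[3/2,2]$ in general, and we do not expect the coefficient $5$ in the exponent of $|\Sigma|$ to be tight. For unrestricted specifications over $k$ processes, the optimal degree in $n$ is $\Omega(k)$ by Theorem~\ref{thm:exp} and at most $k^2$ by~\cite{GGMW}. It would be interesting to close this gap as well.

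\appendix

\section{Proofs of Section~\ref{sec:delay}}\label{app:delay}

\begin{proof}[Proof of Lemma~\ref{lem:delay}]
Suppose that $D$ is finite. Let $uvw$ be accepted, where at least $D$ letters of $v$ involve $p$ and none involves $p'$, and let $q=\sigma(uv)$. If $p'\in[p]_q$, then $p$ and $p'$ are in the same class at all earlier states. Every transition of $v$ that involves $p$ then concerns $p'$, contrary to the definition of $D$. So $p'\notin[p]_q$. Each letter of $w$ involves only processes of $[p]_q$ or none of them, so $p$ and $p'$ are separated in $w$.

Conversely, let $\A$ be connectedly communicating. We claim that a cycle that does not involve $p$ has no transition that concerns $p$. Otherwise, let $v$ label such a cycle around a state $q$. Classes are constant along the cycle, so $\loc(v)\cap[p]_q$ is a non-empty proper subset of $[p]_q$. As $[p]_q$ is connected, the letter $a$ of some transition reachable from $q$ involves both a process $x\in\loc(v)$ and a process $x'\notin\loc(v)$. Since $\A$ is trim, there are words $u$ and $w$, with $w$ containing $a$, such that $uv^\kappa w$ is accepted for all $\kappa$. But $x$ and $x'$ are not separated in $w$, a contradiction.

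Now suppose that a path not involving $p$ has $n$ transitions that concern $p$. Among their $n$ sources and the target of the last one, two states coincide. This gives a cycle that contradicts the claim. Hence $D\le n$.

Consider a path inside an SCC whose letters all involve a process of a class $X$. All its transitions concern every process of $X$, so $d\le D$. Finally, take a path that does not involve $p$, and its portion inside one SCC, where $p$ has class $X$. The letters that concern $p$ involve only processes of $X$, and the others involve none. By the diamond property we can move the former to the front. The new path has the same endpoints, so it stays in the SCC. There are therefore at most $d-1$ such letters. Adding the transitions between SCCs gives $D-1\le c(d-1)+(c-1)$.
\end{proof}

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Properties of $\A_{\ell,M}$ and proof of Theorem~\ref{thm:exp}(a)]
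There are $2\ell+3$ vertices, and so $1+(2\ell+3)(\ell+2)$ sets $S$. Before trimming, the number of states is therefore
\[
M\big(1+(2\ell+3)(\ell+2)\big)+M(\ell+1)+1=2(\ell+2)^2M+1.
\]

We check the diamond property, which trimming preserves. Let $(u,v,c)$ and $(u',v',c')$ be independent moves, so that $v\ne v'$, $v\ne u'$ and $v'\ne u$. A move never decreases $|S|$. Hence, in either order, the two moves can be read from $(S,z)$ if and only if $v,v'\notin S$ and the set $S'=(S\setminus\{u,u'\})\cup\{v,v'\}$ has size at most $2$. Both orders lead to $(S',z+c+c')$. A move that is immediately followed by $\join$ ends in the last layer, so it shares a half-edge with $\join$. In all other pairs of consecutive letters, both letters involve $o_0$.

Each move increases the sum of the layers of the vertices of $S$, and this sum is at most $2\ell+2$. A path without $\#$ thus has at most $(2\ell+2)+1+\ell$ transitions. So the DFA is $(3\ell+4)$-fair and $D\le3\ell+4$. The only transition inside an SCC is the loop on $q_f$, so $d=1$. This loop is reachable from every state, so $P$ is the only class everywhere and $s=0$.
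\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Kh}]
We describe a deterministic automaton for $K_h$. For each of the three copies of $\{0,1\}$, it stores the number of bits read and the unfinished block, if any. This takes $h^{O(1)}$ values and allows it to check the format. In particular, it rejects if both processes start a query. Until the index $j$ of a query has been read, it also stores the coordinatewise product of the entries of $b$, $u$ and $v$ read so far. This takes $|G|^r\le2^h$ values.

Suppose that the index $j$ has been written, say by process $1$. Then $u$ is complete. From now on the automaton replaces the product by $j$ and the following data. While $v_j$ is incomplete, it stores $y=b_ju_j$ and the set of $c\in R$ such that $yc$ has already been listed as a member of $T$. Once $v_j$ is complete, it stores $x=b_ju_jv_j$ and whether $x$ has been listed. This takes $2^hh^{O(1)}$ values and suffices to decide acceptance.

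In the minimal trim DFA, the two processes form one class until $b$ is complete, and until then only shared letters can be read. Afterwards no shared letter is reachable, so the classes are singletons. Thus $s=1$. Every transition involves all the processes it concerns, so $D=1$.
\end{proof}

\end{document}
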